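\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks,citecolor=red]{hyperref}
\calclayout
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Xbf}{\mathbf{X}}
\newcommand{\Ybf}{\mathbf{Y}}
\newcommand{\Zbf}{\mathbf{Z}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\ybf}{\mathbf{y}}
\newcommand{\cbf}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title[An elementary proof of the Dini-$\beta$ criterion]{An elementary proof of the Dini-$\beta$ criterion for absolute continuity of surface and caloric measure}
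\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bortz, Egert, Ferris and Saari proved that three properties of a parabolic Lipschitz graph are equivalent: absolute continuity of surface measure with respect to caloric measure, a square Dini condition on the $\beta$-numbers at almost every point, and exhaustion by countably many regular Lipschitz graphs. We give a short, self-contained proof. Its main tools are integration by parts, Taylor's formula, the interior Harnack inequality and Plancherel's theorem. It uses neither the Lewis--Murray theorem nor the level sets of the Green's function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $n\ge2$ and write the points of space-time as
\[
\Xbf=(x_0,x,t)=(x_0,\xbf)=(X,t)\in\R\times\R^{n-1}\times\R .
\]
Let $f:\R^n\to\R$ be parabolic Lipschitz and let $\Omega=\Omega_f=\{\Xbf:x_0>f(\xbf)\}$. The boundary $\partial\Omega$ carries the surface measure $\sigma$, which is the restriction of $(n+1)$-dimensional parabolic Hausdorff measure. It also carries the caloric measures $\omega^{\Xbf}$, $\Xbf\in\Omega$, for which $\Xbf\mapsto\int\rho\,d\omega^{\Xbf}$ is the Perron solution of the heat equation with boundary values $\rho$. A caloric measure charges only the past of its pole, so absolute continuity is understood as follows.

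\begin{definition}\label{def:ac}
We write $\sigma\ll\omega$ if, for each pole $\Xbf_0=(X_0,t_0)\in\Omega$, every Borel set $E\subset\partial\Omega\cap\{t<t_0\}$ with $\omega^{\Xbf_0}(E)=0$ has $\sigma(E)=0$.
\end{definition}

The flatness of the boundary in the parabolic ball $Q(\Xbf,r)$, $\Xbf\in\partial\Omega$, is measured by
\[
\hat\beta(\Xbf,r)=\inf_S\Big(\fint_{Q(\Xbf,r)\cap\partial\Omega}\frac{\dist(\Ybf,S)^2}{r^2}\,d\sigma(\Ybf)\Big)^{1/2},
\]
where $S$ runs over the hyperplanes that contain a line parallel to the time axis. A parabolic Lipschitz function is \emph{regular} if its half order time derivative lies in parabolic BMO (Definition \ref{def:regular}). We give a new proof of the following result of Bortz, Egert, Ferris and Saari \cite[Theorem 1.3]{BEFS}.

\begin{theorem}\label{thm:main}
For a parabolic Lipschitz function $f:\R^n\to\R$, the following conditions are equivalent.
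\begin{itemize}
\item[(a)] $\sigma\ll\omega$.
\item[(b)] $\displaystyle\int_0^1\hat\beta(\Xbf,r)^2\,\frac{dr}{r}<\infty$ for $\sigma$-almost every $\Xbf\in\partial\Omega$.
\item[(c)] There are regular functions $f_1,f_2,\dots$ with $\sigma\big(\partial\Omega\setminus\bigcup_j\partial\Omega_{f_j}\big)=0$.
\end{itemize}
\end{theorem}

For the Laplacian in a Lipschitz domain, absolute continuity always holds, by Dahlberg's theorem \cite{Dah}. Kaufman and Wu \cite{KW} showed that it can fail for the heat equation. Lewis and Murray \cite{LM} proved that caloric measure is an $A_\infty$ weight when $f$ is regular, and Bortz, Hofmann, Martell and Nystr\"om \cite{BHMN} proved the converse. Theorem \ref{thm:main} is the qualitative counterpart of these two results. The geometric equivalence of (b) and (c) has since been extended to general measures by Reifenberg-type methods; see the announcement \cite{Koi} and the preprint \cite{BGHH}.

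The proof in \cite{BEFS} rests on the quantitative theory. To pass from (a) to (c), it builds graphs from level sets of the Green's function over a stopping time region. This requires the backward Harnack inequality, the non-degeneracy of the gradient, the square function estimates for level sets from \cite{BHMN,BFHH}, and a John--Str\"omberg argument. To pass from (b) to (a), it combines a Whitney extension with the characterization of regular functions by $\beta$-numbers and with the Lewis--Murray theorem.

We use none of these results, and we traverse the cycle in the opposite direction.

\emph{From (a) to (b).} Above a compact set on which caloric measure has density bounded above and below, the Green's function $u$ grows linearly. A pointwise divergence identity gives a square function estimate for $\nabla^2u$. Taylor's formula along vertical lines then shows that the graph is close to the zero set of a first order Taylor polynomial of $u$. Integration by parts for $\nabla^2u$ goes back to Lewis and Nystr\"om \cite{LN} and is also used in \cite{BHMN}. Reading off flatness from $\nabla^2u$ is an idea found in Lewis and Vogel \cite{LV}. The error away from the compact set is a Marcinkiewicz integral, as in \cite{Stein} and \cite{BEFS}.

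\emph{From (b) to (c).} We cut off each term in a Littlewood--Paley series of $f$ to a neighbourhood of a compact set, at the scale of that term. Plancherel's theorem shows that the new sum is regular. This is a variant of the extension arguments in \cite{DS,BEFS}.

\emph{From (c) to (a).} This is the main simplification. If a compact set has caloric measure zero, then there are bounded solutions $v_j$ that are large on the set and tend to zero in the interior. We integrate $2v_j-v_j^2$ by parts. Concavity produces a term of favourable sign, and the error that remains is dominated by one integrable function. The dominated convergence theorem then shows that the set has surface measure zero. The change of variables is that of Dahlberg, Kenig, Ne\v{c}as and Stein, used for the heat equation in \cite{HL}. The integration by parts is of the kind found in \cite{KP,DPP}, and the use of a majorant that touches $f$ comes from \cite{BEFS}. Square functions of bounded solutions are known to detect absolute continuity \cite{KKPT,DPP,CMO}. Here dominated convergence replaces the construction of oscillating solutions on which that approach is based.

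Our argument is qualitative. It does not reprove the $A_\infty$ theorems of \cite{LM,BHMN}, and we do not discuss the separate result on $\omega\ll\sigma$ in \cite[Theorem 1.5]{BEFS}.

Section \ref{sec:prelim} lists the classical facts we use and restates the theorem on $\R^n$. The three implications occupy Sections \ref{sec:ab}, \ref{sec:bc} and \ref{sec:ca}, which are independent of each other.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
In both $\R^{n+1}$ and $\R^n$, distances refer to the parabolic size $\|(X,t)\|=\max(|X|_\infty,|t|^{1/2})$. The open balls $Q(\cdot,r)$ are called cubes, and $\kappa Q$ is the concentric cube with $\kappa$ times the radius. A cube in $\R^n$ has measure comparable to $r^{n+1}$. The symbols $\nabla$, $\Delta$ and $\dv$ act on the spatial variables only, and time derivatives count twice in the order $|\alpha|$ of $\partial^\alpha$. An \emph{affine} function is affine in space and independent of time.

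That $f$ is \emph{parabolic Lipschitz} means that $|f(\xbf)-f(\ybf)|\le L\|\xbf-\ybf\|$ for some $L$. We set $F(\xbf)=(f(\xbf),\xbf)$. The \emph{height} of $\Xbf$ is $x_0-f(\xbf)$, and its modulus is comparable to $\dist(\Xbf,\partial\Omega)$. Implicit constants may depend on $f$ and on the objects fixed in an argument, such as a pole or a compact set. They never depend on a variable point, scale or index.

For a non-empty compact set $K\subset\R^n$ we put $d_K=\dist(\cdot,K)$. Since $d_K(x,t)^2$ is the minimum of $\max(|x-y|_\infty^2,|t-s|)$ over $(y,s)\in K$,
\begin{equation}\label{eq:dist}
|\nabla d_K|\lesssim1\qquad\text{and}\qquad|\partial_t(d_K^2)|\le1 .
\end{equation}

Let $P_r$ be convolution with the $L^1$-normalized parabolic dilate of a fixed even, non-negative function in $C_c^\infty(Q(0,1))$ of integral one. It reproduces affine functions. For parabolic Lipschitz $g$,
\begin{equation}\label{eq:mollifier}
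|P_rg-g|\lesssim r,\qquad|\nabla P_rg|+|\partial_rP_rg|\lesssim1,\qquad|\nabla^2P_rg|+|\partial_tP_rg|\lesssim r^{-1}.
\end{equation}

\subsection{Caloric functions}
We use the maximum principle and three classical facts; see \cite{Wat} for background.
\begin{itemize}
\item \emph{Interior estimates.} If $v$ solves $v_t=\pm\Delta v$ in $2Q$, where $Q$ has radius $r$, then $\sup_Q|\partial^\alpha v|^2\lesssim_\alpha r^{-2|\alpha|}\fint_{2Q}v^2$.
\item \emph{Harnack's inequality.} Let $v\ge0$ be caloric in $\Omega\cap\{t>T\}$. Suppose that $\Xbf=(X,t)$ and $\Ybf=(Y,s)$ have heights at least $r/C$, that $\|\Xbf-\Ybf\|\le Cr$, and that $T+r^2/C\le t\le s-r^2/C$. Then $v(\Xbf)\lesssim_Cv(\Ybf)$. This is the interior inequality, iterated along the curve on which the height, $x$ and $t$ vary linearly. For adjoint solutions, time is reversed.
\item \emph{The Dirichlet problem.} Each $\omega^{\Xbf}$ has mass at most one. For $\rho\in C_c(\partial\Omega)$, the caloric function $\int\rho\,d\omega^{\Xbf}$ attains its boundary values continuously, because $\Omega$ satisfies the exterior tusk condition of \cite{EK}.
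\end{itemize}

Let $\Gamma$ be the heat kernel, so that $|\partial^\alpha\Gamma(\Xbf)|\lesssim\|\Xbf\|^{-n-|\alpha|}$. The Green's function with pole $\Xbf_0=(X_0,t_0)\in\Omega$ is
\begin{equation}\label{eq:green}
u(\Ybf)=\Gamma(\Xbf_0-\Ybf)-\int_{\partial\Omega}\Gamma(\Zbf-\Ybf)\,d\omega^{\Xbf_0}(\Zbf),\qquad\Ybf\notin\partial\Omega .
\end{equation}
The maximum principle, applied to $\Gamma(\cdot-\Ybf)$, shows that $u\ge0$ in $\Omega$ and that $u=0$ outside $\overline\Omega$. By \eqref{eq:green}, we have $u_t=-\Delta u$ in $\Omega\cap\{t<t_0\}$ and
\begin{equation}\label{eq:riesz}
\int\psi\,d\omega^{\Xbf_0}=\iint_\Omega u\,(\Delta\psi-\psi_t),\qquad\psi\in C_c^\infty(\{t<t_0\}).
\end{equation}

\subsection{Half order time derivatives}
As in \cite{BEFS}, the operator $D=D_t^{1/2}$ on $\R^n$ is the Fourier multiplier with symbol
\[
m(\zeta)=i\tau\big(\sqrt{|\xi|^4+4\tau^2}+|\xi|^2\big)^{-1/2},\qquad\zeta=(\xi,\tau).
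\]
The symbol is smooth away from the origin and parabolically homogeneous of degree one. Hence the kernel $k$ of $D$ is smooth away from the origin and homogeneous of degree $-n-2$. For parabolic Lipschitz $g$, the distribution $Dg$ is defined modulo constants, by duality with test functions of mean zero.

\begin{definition}\label{def:regular}
A parabolic Lipschitz function $g$ is \emph{regular} if
\[
\sup_Q\inf_{c\in\R}\fint_Q|Dg-c|<\infty,
\]
where $Q$ runs over the cubes in $\R^n$.
\end{definition}

Suppose that $g$ has parabolic Lipschitz constant $L'$ and vanishes on $2Q$, where $Q=Q(\cbf,r)$. Then $|g(\ybf)|\le L'\|\ybf-\cbf\|$, and $|k(\xbf-\ybf)-k(\cbf-\ybf)|\lesssim r\|\ybf-\cbf\|^{-n-3}$ for $\xbf\in Q$ and $\ybf\notin2Q$. Integration in $\ybf$ gives
\begin{equation}\label{eq:tail}
\inf_{c\in\R}\|Dg-c\|_{L^\infty(Q)}\lesssim L'.
\end{equation}
The \emph{energy} of $g\in L^2(\R^n)$ is $\cE(g)=\int\|\zeta\|^2|\widehat g(\zeta)|^2\,d\zeta$. Since $\|\zeta\|\sim|m(\zeta)|+|\xi|$,
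\begin{equation}\label{eq:energy}
\cE(g)\sim\|Dg\|_2^2+\|\nabla g\|_2^2 .
\end{equation}

\subsection{Reduction to flat coordinates}
The map $F:\R^n\to\partial\Omega$ is bi-Lipschitz, so $\sigma(F(E))\sim|E|$ for Borel sets $E$. We define
\[
\beta(\xbf,r)=\inf_{\ell\text{ affine}}\Big(\fint_{Q(\xbf,r)}\frac{|f-\ell|^2}{r^2}\Big)^{1/2}\le L .
\]
After rescaling, this is the distance in $L^2(Q(0,1))$ to a fixed subspace, so $\beta$ is continuous.

\begin{lemma}\label{lem:betas}
We have $\hat\beta(F(\xbf),r)\lesssim\beta(\xbf,r)\lesssim\hat\beta(F(\xbf),(1+L)r)$.
\end{lemma}

\begin{proof}
Since $Q(F(\xbf),r)\cap\partial\Omega\subset F(Q(\xbf,r))\subset Q(F(\xbf),(1+L)r)$, it suffices to show that $\beta(\xbf,r)$ is comparable to the variant of $\hat\beta$ in which one averages over $F(Q(\xbf,r))$. One inequality follows by taking for $S$ the graph of $\ell$.

Conversely, let $S=\{\nu_0y_0+\nu'\cdot y=c\}$ with $(\nu_0,\nu')$ a unit vector. Let $\eps r$ be the $L^2$ mean over $Q(\xbf,r)$ of
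\[
|\nu_0f(\ybf)+\nu'\cdot y-c|\sim\dist(F(\ybf),S).
\]
Then $|\nu_0|\beta(\xbf,r)\le\eps$. As $|f-f(\xbf)|\le Lr$ on the cube, we also have $|\nu'|\lesssim\eps+|\nu_0|$, and so $1\lesssim\eps+|\nu_0|$. Multiplying by $\beta(\xbf,r)\le L$ gives $\beta(\xbf,r)\lesssim\eps$.
\end{proof}

Theorem \ref{thm:main} is therefore equivalent to the following statement.

\begin{theorem}\label{thm:flat}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] If $\Xbf_0=(X_0,t_0)\in\Omega$ and $E\subset\R^n\cap\{t<t_0\}$ is a Borel set with $\omega^{\Xbf_0}(F(E))=0$, then $|E|=0$.
\item[(b)] $\int_0^1\beta(\xbf,r)^2\,\frac{dr}{r}<\infty$ for almost every $\xbf\in\R^n$.
\item[(c)] There are regular functions $f_j$ such that the sets $\{f=f_j\}$ cover almost all of $\R^n$.
\end{itemize}
\end{theorem}

\section{Absolute continuity implies beta numbers}\label{sec:ab}

Assume (a). Fix a pole $\Xbf_0=(X_0,t_0)$, let $u$ be its Green's function, and put $\mu(E)=\omega^{\Xbf_0}(F(E))$. For $\xbf=(x,t)$ let $\xbf_r^+=(x,t+9r^2)$.

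By (a), the density of the absolutely continuous part of $\mu$ is positive and finite almost everywhere in $\{t<t_0\}$, and every cube in this half-space has positive $\mu$-measure. By the Lebesgue differentiation theorem, almost every $\xbf\in\{t<t_0-100\}$ thus admits an $M$ such that
\begin{equation}\label{eq:density}
\mu(Q(\xbf,r))\le Mr^{n+1},\qquad\mu(Q(\xbf_r^+,r))\ge r^{n+1}/M\qquad\text{for }r=2,1,\tfrac12,\dots
\end{equation}
Since $\mu$ is finite, the first bound extends to all $r>0$ with a larger $M$. We now fix a compact set $K\subset\{t<t_0-100\}$ on which \eqref{eq:density} holds with a single $M$. By inner regularity, and because $t_0$ is arbitrary, it is enough to prove (b) almost everywhere on $K$. We write
\[
U(s,\ybf)=u(f(\ybf)+s,\ybf),\qquad s>0 .
\]

\subsection{Linear growth of the Green's function}

\begin{lemma}\label{lem:growth}
There is $C_0\ge1$ such that
\[
U(s,\ybf)\le C_0(s+d_K(\ybf))\quad\text{if }d_K(\ybf)\le8,\qquad U(s,\ybf)\ge s/C_0\quad\text{if }d_K(\ybf)\le s\le2 .
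\]
\end{lemma}

\begin{proof}
Where $d_K\le8$ we have $u\le\Gamma(\Xbf_0-\cdot)\lesssim1$. For the upper bound it therefore suffices to show that $u\lesssim r$ in $Q=Q(F(\xbf),r)$ when $\xbf\in K$ and $r\le1$. Consider
\[
H(\Ybf)=\Gamma(\Xbf_0-\Ybf)-\int_{\partial\Omega\setminus2Q}\Gamma(\Zbf-\Ybf)\,d\omega^{\Xbf_0}(\Zbf)
=u(\Ybf)+\int_{2Q}\Gamma(\Zbf-\Ybf)\,d\omega^{\Xbf_0}(\Zbf).
\]
The first expression and \eqref{eq:density} give
\[
|\nabla^2H|+|H_t|\lesssim1+\sum_{k\ge1}(2^kr)^{-n-2}(2^kr)^{n+1}\lesssim r^{-1}\quad\text{in }Q.
\]
Hence $|H-\ell|\lesssim r$ in $Q$ for some affine $\ell$. There is a cube $Q'\subset Q\setminus\overline\Omega$ whose radius and distance to $\partial\Omega$ are comparable to $r$. On $Q'$ we have $u=0$, so the second expression gives $|H|\lesssim r^{-n}r^{n+1}=r$. Thus $|\ell|\lesssim r$ on $Q'$, and hence on $Q$. It follows that $u\le H\lesssim r$ in $Q$.

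For the lower bound, take $\xbf\in K$ nearest to $\ybf$ and a dyadic number $r\in[s,2s)$. Apply \eqref{eq:riesz} to a bump function that equals one on $F(Q(\xbf_r^+,r))$ and is supported in
\[
B=(f(\xbf)-Cr,f(\xbf)+Cr)\times Q(\xbf_r^+,2r),\qquad C=4L+1 .
\]
By \eqref{eq:density}, this gives $\iint_Bu\gtrsim r^{n+3}$. The upper bound shows that $u\lesssim r$ in $B$, so the points of height at most $\eps r$ contribute $O(\eps r^{n+3})$ to the integral. Fixing $\eps$ small, we find $\Zbf\in B$ of height at least $\eps r$ with $u(\Zbf)\gtrsim r$. The time of $\Zbf$ exceeds that of $\ybf$ by at least $4r^2$. Harnack's inequality for the adjoint equation yields $U(s,\ybf)\gtrsim u(\Zbf)\gtrsim s$.
\end{proof}

Together with the interior estimates, the lemma shows that at the point $(f(\ybf)+s,\ybf)$
\begin{equation}\label{eq:ubounds}
u\sim s,\qquad|\nabla u|+s|\nabla^2u|+s|u_t|\lesssim1,\qquad\text{if }d_K(\ybf)\le s\le2 .
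\end{equation}

\subsection{The square function estimate}
Let $\Lambda=3C_0^2$. For $s>0$ and $\ybf\in\R^n$ define
\[
a(s,\ybf)=s\,|\nabla^2u(f(\ybf)+s,\ybf)|\quad\text{if }\Lambda d_K(\ybf)<s<1,\qquad a(s,\ybf)=0\quad\text{otherwise}.
\]

\begin{lemma}\label{lem:square}
We have $\displaystyle\int_{\R^n}\int_0^1a(s,\ybf)^2\,\frac{ds}{s}\,d\ybf<\infty$.
\end{lemma}

\begin{proof}
Put $q=|\nabla u|^2$. From $u_t=-\Delta u$ we get $\Delta q+q_t=2|\nabla^2u|^2$, and then
\begin{align*}
2u|\nabla^2u|^2&=\dv(u\nabla q-q\nabla u)-qu_t+uq_t,\\
uu_t^2&=-\dv(uu_t\nabla u)+qu_t+\tfrac12uq_t .
\end{align*}
Adding four times the second line to the first, we obtain
\begin{equation}\label{eq:identity}
2u|\nabla^2u|^2+4uu_t^2=\dv V+3\partial_t(uq),\qquad V=u\nabla q-q\nabla u-4uu_t\nabla u .
\end{equation}

We regard the height $s$ and $d_K$ as functions on $\R^{n+1}$. Let $0\le\eta\le1$ be smooth, equal to one on $\{0\le s\le1,\ d_K\le1\}$ and supported in $\{|s|<2,\ d_K<2\}$. Let $0\le\theta\le1$ be smooth, with $\theta=0$ on $(-\infty,2C_0]$ and $\theta=1$ on $[3C_0,\infty)$. For $0<\eps<1$ set
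\[
d_\eps=\max(d_K,\eps),\qquad\psi=\eta\,\theta(u/d_\eps).
\]
The upper bound in Lemma \ref{lem:growth} shows that $s\ge d_\eps$ on $\supp\psi$. So $\psi$ is a Lipschitz function with compact support in $\Omega$, and \eqref{eq:ubounds} gives $|V|\lesssim1$ and $uq\lesssim s$ on that support. The lower bound shows that $\psi=\eta$ where $s\ge\Lambda d_\eps$. By \eqref{eq:dist} and \eqref{eq:ubounds},
\[
|\nabla\psi|+s|\psi_t|\lesssim\big(1+d_\eps^{-1}1_{\{d_\eps\le s\le\Lambda d_\eps\}}\big)1_{\supp\eta}\quad\text{in }\Omega .
\]
Integrating first in $s$, we see that the integral of the right side is bounded independently of $\eps$. Testing \eqref{eq:identity} with $\psi$ therefore gives $\iint\psi\,u|\nabla^2u|^2\lesssim1$. Now let $\eps\to0$ and use $u\sim s$.
\end{proof}

\subsection{From the Green's function to the graph}

\begin{proof}[Proof of (a) implies (b) in Theorem \ref{thm:flat}]
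Let $A=4(\Lambda+L+1)$ and
\[
e(\ybf,r)=\frac{d_K(\ybf)^2}{r^2}+\frac1r\int_0^{2Ar}a(s,\ybf)^2\,ds,\qquad E(\xbf,r)=\fint_{Q(\xbf,2r)}e(\ybf,r)\,d\ybf .
\]
If $\xbf\in K$ and $\ybf\in Q(\xbf,2r)$, then $r>d_K(\ybf)/2$. By Tonelli's theorem and Lemma \ref{lem:square},
\begin{equation}\label{eq:E}
\int_K\int_0^1E(\xbf,r)\,\frac{dr}{r}\,d\xbf\lesssim|\{d_K<2\}|+\int_{\R^n}\int_0^1a(s,\ybf)^2\,\frac{ds}{s}\,d\ybf<\infty .
\end{equation}

Fix $\xbf\in K$ and $r<1/(2A)$, and let $\Zbf=(z,\xbf)$ with $z=f(\xbf)+Ar$. Let $\ell$ be the affine function with the same value and spatial gradient as $u$ at $\Zbf$, and let $p=p(\xbf,r)=\partial_{x_0}u(\Zbf)$. All points of $Q(\Zbf,2r)$ satisfy $\Lambda d_K<Ar/2<s<2Ar<1$. The interior estimates, applied to $\nabla^2u$, give
\[
r|\nabla^2u|+r^2|\nabla^3u|\lesssim E(\xbf,r)^{1/2}\quad\text{in }Q(\Zbf,r).
\]
Because $u_t=-\Delta u$, this also controls $u_t$ and $\nabla u_t$. Consequently
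\begin{equation}\label{eq:horizontal}
|u-\ell|+r|\partial_{x_0}u-p|\lesssim rE(\xbf,r)^{1/2}\quad\text{in }Q(\Zbf,r).
\end{equation}

For $\ybf\in Q(\xbf,r)$, put $s_1=\Lambda d_K(\ybf)$ and $s_2=z-f(\ybf)$. Taylor's formula for $U=U(\cdot,\ybf)$ reads
\[
U(s_2)-s_2U'(s_2)=U(s_1)-s_1U'(s_2)-\int_{s_1}^{s_2}(s-s_1)U''(s)\,ds .
\]
If $\ybf\in K$, we obtain it by letting $s_1\downarrow0$, with $U(0)=0$ by Lemma \ref{lem:growth}. By \eqref{eq:ubounds} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:vertical}
|u(z,\ybf)-s_2\,\partial_{x_0}u(z,\ybf)|\lesssim d_K(\ybf)+\int_0^{2Ar}a(s,\ybf)\,ds\lesssim r\,e(\ybf,r)^{1/2}.
\end{equation}
Since $\ell(F(\ybf))=\ell(z,\ybf)-s_2p$, the bounds \eqref{eq:horizontal} and \eqref{eq:vertical} give
\[
|\ell(F(\ybf))|^2\lesssim r^2\big(E(\xbf,r)+e(\ybf,r)\big).
\]
But $\ell(F(\ybf))$ is $pf(\ybf)$ plus an affine function of $\ybf$. Averaging over $Q(\xbf,r)$, we conclude that
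\begin{equation}\label{eq:pbeta}
p(\xbf,r)^2\beta(\xbf,r)^2\lesssim E(\xbf,r).
\end{equation}

It remains to bound $p$ from below. For almost every $\xbf\in K$, Lemma \ref{lem:square} shows that
\[
e(\xbf,r)\le2A\int_0^{2Ar}a(s,\xbf)^2\,\frac{ds}{s}\to0\quad\text{as }r\to0 .
\]
For such $\xbf$, taking $\ybf=\xbf$ in \eqref{eq:vertical} gives $p(\xbf,r)=U(Ar,\xbf)/(Ar)+o(1)\ge1/C_0+o(1)$. Now (b) follows almost everywhere on $K$ from \eqref{eq:E}, \eqref{eq:pbeta} and $\beta\le L$.
\end{proof}

\section{Beta numbers imply exhaustion}\label{sec:bc}

\begin{proposition}\label{prop:extension}
Let $K\subset\R^n$ be compact and non-empty, with $\sup_{\xbf\in K}\int_0^1\beta(\xbf,r)^2\,\frac{dr}{r}<\infty$. Then $f$ agrees on $K$ with a regular function.
\end{proposition}

\begin{proof}
Let $r_k=2^{-k}$. Choose smooth $\chi_k$ with $\chi_k=1$ on $\{d_K\le r_k\}$, $\chi_k=0$ on $\{d_K\ge2r_k\}$ and $|\partial^\alpha\chi_k|\lesssim r_k^{-|\alpha|}$. Define
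\[
g_0=\chi_0P_1f,\qquad g_k=\chi_k(P_{r_k}f-P_{r_{k-1}}f)\quad(k\ge1),\qquad G_N=\sum_{k=0}^Ng_k .
\]
Put $b_0=1_{\{d_K\le2\}}$ and $b_k=\beta(\cdot,2r_k)1_{\{d_K\le2r_k\}}$ for $k\ge1$. We claim that, at every point,
\begin{equation}\label{eq:pieces}
|\partial^\alpha g_k|\lesssim r_k^{1-|\alpha|}b_k\quad(|\alpha|\le2),\qquad\sum_{k\ge0}b_k^2\lesssim1 .
\end{equation}
The first bound holds because the kernel of $P_{r_k}-P_{r_{k-1}}$ is supported in $Q(0,2r_k)$ and annihilates affine functions. For the second, let $\xbf^*\in K$ be nearest to $\xbf$. If $b_k(\xbf)\ne0$, then $Q(\xbf,2r_k)\subset Q(\xbf^*,4r_k)$. So
\[
b_k(\xbf)^2\lesssim\int_{4r_k}^{8r_k}\beta(\xbf^*,r)^2\,\frac{dr}{r}\qquad(k\ge1),
\]
and we may sum in $k$.

By \eqref{eq:pieces}, the functions $G_N$ converge uniformly to a bounded, compactly supported function $g$. On $K$ the sum telescopes, so $g=f$ there.

\emph{Step 1: $g$ is parabolic Lipschitz.} Near a point with $d_K\ge1$, only $g_0$ and $g_1$ can be non-zero. At any other point, let $j\le N$ be the largest index with $d_K<r_j$. Near that point, $G_N$ is the sum of $P_{r_j}f$ and at most two terms $g_k$ with $j<k\le N$. Thus \eqref{eq:mollifier} and \eqref{eq:pieces} give
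\begin{equation}\label{eq:partial}
|g-G_N|\lesssim r_N,\qquad|\nabla G_N|\lesssim1,\qquad|\nabla^2G_N|+|\partial_tG_N|\lesssim r_N^{-1}.
\end{equation}
If $0<\|\xbf-\ybf\|\le1$, we choose $r_N\sim\|\xbf-\ybf\|$ and obtain $|g(\xbf)-g(\ybf)|\lesssim\|\xbf-\ybf\|$. For larger distances we use that $g$ is bounded.

\emph{Step 2: $Dg$ lies in BMO.} The symbol of $r_k^{-1}+r_k(\partial_t-\Delta)$ has modulus comparable to $r_k^{-1}+r_k\|\zeta\|^2$, and $\sum_k(r_k^{-1}+r_k\|\zeta\|^2)^{-2}\lesssim\|\zeta\|^{-2}$. By the Cauchy--Schwarz inequality and Plancherel's theorem, any functions $h_k\in C_c^\infty(\R^n)$ satisfy
\begin{equation}\label{eq:orth}
\cE\Big(\sum_kh_k\Big)\lesssim\sum_k\big\|r_k^{-1}h_k+r_k(\partial_t-\Delta)h_k\big\|_2^2 .
\end{equation}
Taking $h_k=g_k$ and using \eqref{eq:pieces}, we get $Dg\in L^2$. This bounds the mean oscillation of $Dg$ on all cubes of radius greater than one.

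Now let $Q=Q(\cbf,r)$ with $r\le1$, and choose $N$ with $r\le r_N<2r$. Take $\chi\in C_c^\infty(3Q)$ with $\chi=1$ on $2Q$ and $|\partial^\alpha\chi|\lesssim r^{-|\alpha|}$. Write $g-G_N(\cbf)=g'+g''$, where
\[
g'=\chi\,(g-G_N(\cbf))=\chi\,(G_N-G_N(\cbf))+\sum_{k>N}\chi g_k .
\]
Apply \eqref{eq:orth} with $h_N=\chi(G_N-G_N(\cbf))$ and $h_k=\chi g_k$ for $k>N$. By \eqref{eq:partial} and \eqref{eq:pieces},
\[
\|Dg'\|_2^2\lesssim|Q|+\int_{3Q}\sum_{k>N}b_k^2\lesssim|Q| .
\]
Since $|g-G_N(\cbf)|\lesssim r$ on $3Q$, the functions $g'$ and $g''$ are parabolic Lipschitz, uniformly in $Q$. As $g''$ vanishes on $2Q$, \eqref{eq:tail} bounds the oscillation of $Dg''$ on $Q$. Hence $\inf_c\fint_Q|Dg-c|\lesssim1$.
\end{proof}

\begin{proof}[Proof of (b) implies (c) in Theorem \ref{thm:flat}]
The sets
\[
K_j=\Big\{\xbf:\|\xbf\|\le j,\ \int_0^1\beta(\xbf,r)^2\,\frac{dr}{r}\le j\Big\}
\]
are compact by Fatou's lemma, and by (b) they cover almost all of $\R^n$. Apply Proposition \ref{prop:extension} to each non-empty $K_j$.
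\end{proof}

\section{Exhaustion implies absolute continuity}\label{sec:ca}

In this section $K\subset\R^n$ is a non-empty compact set on which $f$ agrees with a regular function $g$.

\subsection{A majorant of finite energy}

\begin{lemma}\label{lem:majorant}
There is a compactly supported parabolic Lipschitz function $h$ with $\cE(h)<\infty$, such that $h=f$ on $K$ and $h\ge f$ on $\{d_K\le1\}$.
\end{lemma}

\begin{proof}
We have $|f-g|\le C_1d_K$ for some $C_1$. Take a non-negative $\chi\in C_c^\infty(\R^n)$ with $\chi=1$ on $\{d_K\le1\}$, and set $h=\chi g+C_1\chi d_K$. Only the energy bound needs proof. Both summands have spatial gradient in $L^2$.

Let $Q$ be a cube containing $\supp\chi$, and let $\tilde g$ be a compactly supported parabolic Lipschitz function equal to $g$ on $2Q$. Functions in BMO are locally square integrable, so \eqref{eq:tail}, applied to $g-\tilde g$, shows that $\chi D\tilde g\in L^2$. Up to a constant factor, the Fourier transform of $D(\chi\tilde g)-\chi D\tilde g$ is
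\[
\int\big(m(\zeta)-m(\zeta')\big)\,\widehat\chi(\zeta-\zeta')\,\widehat{\tilde g}(\zeta')\,d\zeta' .
\]
Smoothness and homogeneity give $|m(\zeta)-m(\zeta')|\lesssim\|\zeta-\zeta'\|$, so this function is in $L^2$ by Young's inequality. Since $\chi g=\chi\tilde g$, we get $\cE(\chi g)<\infty$ from \eqref{eq:energy}.

Next let $\rho=\chi d_K$. By \eqref{eq:dist}, $\rho^2$ is Lipschitz in time. Whenever $\rho(x,t')<\rho(x,t)$, it follows that
\[
\rho(x,t)-\rho(x,t')\lesssim\min\big(\rho(x,t),\,|t-t'|/\rho(x,t)\big).
\]
For every $y>0$ we have $\int_\R\min(y,|s|/y)^2s^{-2}\,ds=4$. By Plancherel's theorem and the symmetry between $t$ and $t'$,
\[
\int|\tau||\widehat\rho|^2\,d\zeta\sim\iiint\frac{|\rho(x,t)-\rho(x,t')|^2}{|t-t'|^2}\,dt'\,dt\,dx\lesssim|\supp\rho| .
\]
Thus $\cE(\rho)<\infty$.
\end{proof}

On the half-space $\{(\lambda,\xbf):\lambda>0\}$ we define
\[
\varphi(\lambda,\xbf)=A\lambda+P_\lambda h(\xbf),\qquad\Phi(\lambda,\xbf)=(\varphi(\lambda,\xbf),\xbf).
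\]
By \eqref{eq:mollifier}, the gradient $\nabla_{\lambda,x}\varphi$ is bounded, and we can fix $A$ so large that $\varphi_\lambda\ge1$. Then $\Phi$ is a diffeomorphism onto $\Omega_h$ with Jacobian comparable to one. It extends continuously to $\lambda=0$, with $\Phi(0,\cdot)=F$ on $K$. If $d_K(\xbf)\le1$, the point $\Phi(\lambda,\xbf)$ has height at least $\lambda$ in $\Omega$. Set
\[
b=|\nabla_{\lambda,x}^2\varphi|+|\varphi_t|+\lambda|\nabla_{\lambda,x}\varphi_t| .
\]
From now on, $\iint$ denotes integration over the half-space with respect to $d\lambda\,d\xbf$.

\begin{lemma}\label{lem:b}
We have $b\lesssim\lambda^{-1}$ and $\iint\lambda b^2<\infty$.
\end{lemma}

\begin{proof}
Each entry of $\nabla^2_{\lambda,x}\varphi$, $\varphi_t$ and $\lambda\nabla_{\lambda,x}\varphi_t$ has the form $\lambda^{-2}\psi_\lambda*h$, where $\psi_\lambda$ is the $L^1$-normalized dilate of some $\psi\in C_c^\infty$. Since $P_\lambda$ reproduces affine functions, $\psi$ annihilates them. This gives the first bound, and also $|\widehat\psi(\zeta)|\lesssim\min(1,\|\zeta\|^2)$. By Plancherel's theorem,
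\[
\iint\lambda b^2\lesssim\int|\widehat h(\zeta)|^2\int_0^\infty\min(1,\lambda\|\zeta\|)^4\,\frac{d\lambda}{\lambda^3}\,d\zeta\lesssim\cE(h).\qedhere
\]
\end{proof}

\subsection{Integration by parts}
Fix $\eta=\eta(\lambda,\xbf)\in C_c^\infty(\R^{n+1})$ with $0\le\eta\le1$ and $\supp\eta\subset\{d_K<1\}$. Put
\[
\Sigma=\supp\eta\cap\{\lambda>0\},\qquad\gamma=\frac{\varphi_\lambda^2}{1+|\nabla_x\varphi|^2}\sim1 .
\]
A function $w$ on $\overline\Omega$ and its derivatives $w_0=\partial_{x_0}w$, $w_i$, $w_t$, $\nabla w$, $\Delta w$ will be evaluated at $\Phi(\lambda,\xbf)$. The symbols $\partial_\lambda$, $\partial_i$ and $\partial_t$ denote differentiation \emph{after} this substitution, so that
\begin{equation}\label{eq:chain}
\partial_\lambda w=\varphi_\lambda w_0,\qquad\partial_iw=w_i+\varphi_iw_0\quad(1\le i\le n-1),\qquad\partial_tw=w_t+\varphi_tw_0 .
\end{equation}

\begin{lemma}\label{lem:trace}
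If $w$ is smooth in a neighbourhood of $\overline\Omega$, then
\[
\int_{\{\lambda=0\}}\eta^2w\,d\xbf=\iint\lambda\eta^2\gamma\,(\Delta w-w_t)+O(R),
\]
with a constant independent of $w$, where
\[
R=\iint\lambda\eta^2b\,(|\nabla w|+\lambda|w_t|)+\iint_\Sigma\big(|w|+\lambda|\nabla w|+\lambda^2|w_t|\big).
\]
\end{lemma}

\begin{proof}
The derivatives of $w$ are bounded on $\Phi(\Sigma)$, and $b\lesssim\lambda^{-1}$. So all integrals below converge absolutely, and the discarded boundary terms at $\lambda=0$ vanish. Integrating by parts twice in $\lambda$ and using $\partial_\lambda^2w=\varphi_\lambda^2w_{00}+\varphi_{\lambda\lambda}w_0$, we get
\[
\int_{\{\lambda=0\}}\eta^2w\,d\xbf=\iint\lambda\,\partial_\lambda^2(\eta^2w)=\iint\lambda\eta^2\varphi_\lambda^2w_{00}+O(R).
\]
By \eqref{eq:chain}, $\partial_iw_i-\varphi_i\partial_iw_0=w_{ii}-\varphi_i^2w_{00}$. With $\kappa=\eta^2\gamma$, this gives
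\[
\eta^2\varphi_\lambda^2w_{00}=\kappa\Delta w-\sum_{i=1}^{n-1}\big(\kappa\,\partial_iw_i-\kappa\varphi_i\,\partial_iw_0\big).
\]
The definition of $b$ shows that
\begin{equation}\label{eq:kappa}
|\nabla_{\lambda,x}\kappa|+|\partial_i(\kappa\varphi_i)|+\lambda|\partial_t\kappa|\lesssim\eta^2b+1_\Sigma .
\end{equation}
After an integration by parts in $x_i$, the sum over $i$ therefore contributes $O(R)$.

It remains to show that $\iint\lambda\kappa w_t=O(R)$. As $|\varphi_t|\le b$, we may replace $w_t$ by $\partial_tw$. Integrating by parts in $\lambda$ and then in $t$,
\[
\iint\lambda\kappa\,\partial_tw=-\frac12\iint\lambda^2\,\partial_\lambda(\kappa\,\partial_tw)=\frac12\iint\lambda^2\big(\partial_t\kappa\,\partial_\lambda w-\partial_\lambda\kappa\,\partial_tw\big).
\]
This is $O(R)$ by \eqref{eq:kappa}, because $|\partial_\lambda w|+\lambda|\partial_tw|\lesssim|\nabla w|+\lambda|w_t|$.
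\end{proof}

The time derivative in $R$ is controlled by Caccioppoli's inequality.

\begin{lemma}\label{lem:cacc}
If $v$ is caloric in a neighbourhood of $\overline\Omega$, then
\[
\iint\lambda^3\eta^2v_t^2\lesssim\iint\lambda\eta^2|\nabla v|^2+\iint_\Sigma\lambda^2|\nabla v|^2,
\]
with a constant independent of $v$.
\end{lemma}

\begin{proof}
We compute in $\Omega$. Let $\psi=(\lambda^{3/2}\eta)\circ\Phi^{-1}$, extended by zero outside $\Omega_h$. The function $\lambda\circ\Phi^{-1}$ has bounded spatial gradient, and its time derivative is $-\varphi_t/\varphi_\lambda=O(\lambda^{-1})$. Hence $\psi^2$ is Lipschitz with compact support in $\overline\Omega$, and
\[
|\nabla\psi|^2+|(\psi^2)_t|\lesssim\big(\lambda\eta^2+\lambda^21_\Sigma\big)\circ\Phi^{-1}.
\]
For $0\le i\le n-1$, test the heat equation for $v_i$ with $\psi^2v_i$. Summing over $i$ gives
\[
\int_\Omega\psi^2|\nabla^2v|^2\lesssim\int_\Omega\big(|\nabla\psi|^2+|(\psi^2)_t|\big)|\nabla v|^2 .
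\]
Now use $v_t=\Delta v$ and change variables.
\end{proof}

\subsection{Dominated convergence}

\begin{proof}[Proof of (c) implies (a) in Theorem \ref{thm:flat}]
Suppose that (c) holds and (a) fails. By inner regularity, there are a pole $\Xbf_0=(X_0,t_0)$ and a compact set $K\subset\{t<t_0\}$ such that $|K|>0$, $\omega^{\Xbf_0}(F(K))=0$, and $f$ agrees on $K$ with a regular function. Use the constructions above for this $K$, with $\eta=1$ on $\{0\}\times K$ and $\supp\eta\subset\{d_K<1,\ t<t_0\}$.

Let $\tilde v_j$ be the solution in $\Omega$ with boundary values $(1-j\dist(\cdot,F(K)))_+$. Then $0\le\tilde v_j\le1$ and $\tilde v_j(\Xbf_0)\to\omega^{\Xbf_0}(F(K))=0$. By Harnack's inequality, $\tilde v_j\to0$ locally uniformly in $\Omega\cap\{t<t_0\}$. By continuity at the boundary, we can choose $\eps_j\in(0,1)$ such that
\[
v_j(x_0,\xbf)=\tilde v_j(x_0+\eps_j,\xbf)
\]
is at least $1/2$ on $F(K)$. The functions $v_j$ are caloric in a neighbourhood of $\overline\Omega$, and they also tend to zero locally uniformly in $\Omega\cap\{t<t_0\}$. On $\Sigma$, the point $\Phi(\lambda,\xbf)$ has height at least $\lambda$. So the interior estimates show that
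\begin{equation}\label{eq:tozero}
v_j+\lambda|\nabla v_j|+\lambda^2|(v_j)_t|\quad\text{is uniformly bounded on $\Sigma$ and tends to $0$ pointwise.}
\end{equation}

Apply Lemma \ref{lem:trace} to $w=2v_j-v_j^2$. This function satisfies
\[
v_j\le w\le2v_j,\qquad|\nabla w|\le2|\nabla v_j|,\qquad|w_t|\le2|(v_j)_t|,\qquad\Delta w-w_t=-2|\nabla v_j|^2 .
\]
By \eqref{eq:tozero}, the integrals over $\Sigma$ in Lemmas \ref{lem:trace} and \ref{lem:cacc} are $o(1)$ as $j\to\infty$. With $N_j=\lambda^{1/2}\eta\,\big(|\nabla v_j|+\lambda|(v_j)_t|\big)$, the two lemmas give
\[
\frac{|K|}{2}+2\iint\lambda\eta^2\gamma|\nabla v_j|^2\le C\iint\lambda^{1/2}bN_j+o(1),\qquad\iint N_j^2\lesssim\iint\lambda\eta^2|\nabla v_j|^2+o(1).
\]
Since $\gamma\sim1$, there is $c>0$, independent of $j$, such that
\[
\frac{|K|}{2}\le\iint\big(C\lambda^{1/2}bN_j-cN_j^2\big)_++o(1).
\]
The integrand tends to zero pointwise by \eqref{eq:tozero}. It is at most $C^2\lambda b^2/(4c)$, which is integrable by Lemma \ref{lem:b}. The dominated convergence theorem gives $|K|=0$, a contradiction.
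\end{proof}

This completes the proof of Theorem \ref{thm:flat}, and with it that of Theorem \ref{thm:main}.

\end{document}
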